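\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{C}}
\newcommand{\G}{\Gamma}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ran}{\rho_{\textup{an}}}
\newcommand{\rbk}{\rho_{\textup{BK}}}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\detgr}{\det\nolimits_{\textup{gr}}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Gluing Formula for Arbitrary Flat Bundles]
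{Gluing Formula for Refined Analytic Torsion of Arbitrary Flat Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gluing formula for Vertman's refined analytic torsion has been known for representations which can be deformed to unitary ones. We prove it for every flat complex vector bundle, every Riemannian metric and every closed two-sided hypersurface, with an explicit positive constant. It is derived from an exact cut-and-paste law for the original torsion of Braverman and Kappeler, which also holds for every flat bundle.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the behaviour of refined analytic torsion when a manifold is cut along a hypersurface. The invariant was defined by Braverman and Kappeler [BK1], [BK2] for a flat complex vector bundle $E$ over a closed oriented manifold of odd dimension. Vertman [Ve1] introduced a variant $\ran$ which also exists on manifolds with boundary, and proved a gluing formula for it in [Ve2, Theorem 10.6]. That formula concerns a closed manifold $M=M_1\cup_NM_2$, a product metric near $N$ and a unitary representation. Its constant contains a Maslov triple index.

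Braverman and Vertman [BrV] extended the formula by analyticity to those connected components of the representation variety which contain a unitary point. To our knowledge this is the most general result so far. It leaves out, for example, the two-dimensional holonomy representation of a closed hyperbolic three-manifold, which by local rigidity cannot be deformed to a unitary one.

We remove these restrictions. For every flat bundle of rank $n$ and every Riemannian metric we obtain
\[
\Omega\bigl(\ran(M_1,E)\otimes\ran(M_2,E)\bigr)
=2^{n\chi(N)}\exp\Bigl(-n\int_{\partial M_1}\bb-n\int_{\partial M_2}\bb\Bigr)\,\ran(M,E).
\]
Here $\Omega$ is the canonical isomorphism of determinant lines and $\bb$ is the boundary density of Br\"uning and Ma, which vanishes if $N$ is totally geodesic. The identity is exact, including its sign, and no Maslov index occurs. In the general statement, Theorem \ref{main}, the manifold $M$ may have a boundary and $N$ need not separate it.

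The odd signature operator of [Ve1] has symmetric spectrum. Hence $\ran$ does not retain the eta-invariant which enters the phase of the original torsion $\rbk$. For the latter, Huang and Lee [HL] proved a gluing formula in the case of acyclic Hermitian connections. Our second result, Theorem \ref{cut-paste} with Corollary \ref{four}, is a law for $\rbk$ which holds for all flat bundles. Under the canonical identification of determinant lines it reads
\[
\rbk(M_1\cup M_2)\otimes\rbk(M_3\cup M_4)
=(-1)^{n\chi(N)/2}\,\rbk(M_1\cup M_4)\otimes\rbk(M_3\cup M_2).
\]
This law involves closed manifolds only. We do not construct a version of $\rbk$ for a single piece with boundary.

The proof has three steps. First we compute the dependence of $\ran$ on the metric near the boundary. It is local and can be read off from the trivial line bundle. This reduces the problem to product metrics, for which $\ran$ is, up to an explicit sign, the torsion $\rbk$ of a doubled manifold.

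Secondly we prove the cut-and-paste law. We rotate two copies of a collar into each other and compare the analytic complex with a cellular one along the way. The logarithmic derivative of the ratio of their torsions is a trace supported in the collars. It vanishes because the generator of the rotation is traceless. The comparison takes place on a mapping cone, so that jumps of the cohomology and Jordan blocks of the Laplacian need no separate treatment.

Finally we apply this law to the double of $M$. The factor $2^{n\chi(N)}$ then comes from a $2\times2$ determinant on each cell of $N$.

Several ideas are taken from earlier work. Rotating two copies of a collar is Bunke's method for the eta-invariant [Bu]. Deformations of transmission conditions were used by Vishik [V], Br\"uning and Lesch [BL] and Lesch [Le]. The local nature of the ratio of analytic and combinatorial torsion goes back to Cheeger [Ch], and the doubling argument is that of [Ve1, Theorem 5.3]. For the Ray--Singer norm the gluing formula is known in full generality by Br\"uning and Ma [BM2]. There are also Cheeger--M\"uller theorems for complex-valued torsions [CM], [SZ], [Su], which through the comparisons in [BK3] and [Hu] give information on refined torsion up to roots of unity. We use neither [BM2] nor a Cheeger--M\"uller theorem.

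\section{Setup for the Gluing Formula}\label{setup}

For a finite-dimensional graded vector space $C$ put $\Det C=\bigotimes_k(\Lambda^{\textup{top}}C^k)^{(-1)^k}$. A graded automorphism $L$ acts on this line by its superdeterminant $\sdet L$. We use the sign conventions of [BK2, Sections 2 and 4] for three objects: the isomorphism $\phi_C:\Det C\to\Det H(C)$ of a complex, the fusion isomorphism $\mu:\Det C\otimes\Det C'\to\Det(C\oplus C')$, and the element
\[
c_\G=\pm\,c_0\otimes c_1^{-1}\otimes\dots\otimes\G c_1\otimes(\G c_0)^{-1}\in\Det C
\]
attached to an involution $\G:C^k\to C^{m-k}$ with $m$ odd. The following facts from there are needed.
\begin{enumerate}
\item[(D1)] $\phi_C$ is natural under isomorphisms of complexes and commutes with fusion.
\item[(D2)] $c_\G$ does not depend on the differential. It is natural under graded isomorphisms which intertwine the involutions, and $c_{\G\oplus\G'}=\mu(c_\G\otimes c_{\G'})$.
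\end{enumerate}
If $L:C\to C'$ is a graded linear isomorphism between complexes, not necessarily a chain map, we put
\[
L_\#:=\phi_{C'}\circ\Det L\circ\phi_C^{-1}:\Det H(C)\to\Det H(C').
\]
This is compatible with composition. For a chain map it is the map induced on cohomology.

Let $(Z,g)$ be a compact oriented Riemannian manifold of odd dimension $m$. Let its boundary components be divided into two sets, $\partial Z=\partial_-Z\sqcup\partial_+Z$, either of which may be empty. Let $(E,\nabla)$ be a flat complex vector bundle of rank $n$. The chirality operator on $k$-forms is $\G=i^{(m+1)/2}(-1)^{k(k+1)/2}*$. We consider two complexes.
\begin{enumerate}
\item[(I)] $Z$ is closed, $d=\nabla$ acts on $E$-valued forms, and $\dom$ is the Sobolev space $H^1$.
\item[(II)] $d=\nabla\oplus\nabla$ acts on pairs $(a,b)$ of $E$-valued forms, and the chirality operator, again written $\G$, is $(a,b)\mapsto(\G b,\G a)$. The space $\dom$ consists of the pairs of class $H^1$ with
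\[
\iota^*a=\iota^*(*b)=0\ \text{ on }\partial_-Z,\qquad
\iota^*b=\iota^*(*a)=0\ \text{ on }\partial_+Z,
\]
where $\iota$ is the inclusion of the boundary. The cohomology is
\[
\widetilde H(Z)=H^*(Z,\partial_-Z;E)\oplus H^*(Z,\partial_+Z;E).
\]
\end{enumerate}
For $\partial_+Z=\emptyset$, case (II) is the setting of [Ve1]. Exchanging $a$ and $b$ near a boundary component moves it from $\partial_+Z$ to $\partial_-Z$, so the analysis of [Ve1] applies to every division of the boundary.

In both cases the odd signature operator $\B=\G d+d\G$ with domain $\dom$ is a bounded perturbation of a self-adjoint elliptic operator. Its square is $\triangle=dd^\#+d^\#d$, where $d^\#=\G d\G$, and $\triangle$ commutes with $d$ and $\G$. Let $\Pi$ be the spectral projection of $\triangle$ for the eigenvalues of modulus at most $\lambda$, and put $Q=1-\Pi$. Then $C=\im\Pi$ is a finite-dimensional subcomplex which carries the cohomology.

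Let $\B^+$ and $\B^-$ be the restrictions of $\B$ to the even degree parts of $\im Q\cap\ker d^\#$ and $\im Q\cap\ker d$. With zeta-functions taken for an Agmon angle in $(-\pi,0)$, put
\begin{equation}\label{def-rho}
\rho=\detgr\cdot\,\phi_C(c_\G),\qquad
\detgr=\exp\Bigl(-\frac{d}{du}\Big|_{u=0}\bigl[\zeta(u,\B^+)-\zeta(u,-\B^-)\bigr]\Bigr).
\end{equation}
This element does not depend on the angle. By the purely algebraic [BK2, Proposition 5.10] it does not depend on $\lambda$. We denote it by $\rbk(Z,E)$ in case (I) and by $\rt(Z,E)$ in case (II). By (D1) and (D2) both are multiplicative under disjoint unions.

Let $z(u)=\sum_k(-1)^kk\,\zeta(u,\triangle|_{\im Q^k})$, where $Q^k$ is the part of $Q$ in degree $k$. Let $\eta(u)$ be the eta-function of $\B$ on the even part of $\im Q$. Both are regular at $u=0$ by [BK2] and [Ve1]. In case (II) the operator $\B$ anticommutes with $(a,b)\mapsto(a,-b)$, so $\eta(u)$ vanishes identically. For the trivial line bundle the reduced eta-invariant is therefore half the dimension of the kernel in even degrees. By Poincar\'e duality that dimension is $\beta(Z)=\dim H^*(Z,\partial_-Z;\C)$. Thus the refined analytic torsion of [Ve1], [Ve2] is
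\begin{equation}\label{def-ran}
\ran(Z,E)=\nu(Z)^n\,\rt(Z,E),\qquad
\nu(Z)=\exp\frac{i\pi}{2}\bigl(\beta(Z)+z_{\textup{triv}}(0)\bigr),
\end{equation}
where $z_{\textup{triv}}$ belongs to the trivial line bundle and $\lambda=0$. We do not reduce $\ran$ modulo signs.

Now let $M$ be a manifold as in (II), and let $N$ be a closed two-sided hypersurface in its interior. The normal geodesic flow, suitably rescaled, gives a collar $U=(-2,2)\times N$ with coordinate $x$. Parallel transport along $x$ identifies $E|_U$ with the pullback of the flat bundle $E|_N$. Cutting along $N$ yields a manifold $M^c$ with two new pieces of boundary: $N_+$, which bounds the side $x\le0$, and $N_-$, which bounds the side $x\ge0$. We put
\[
\partial_\pm M^c=\partial_\pm M\sqcup N_\pm .
\]
Fix a decomposition of $M$ into smooth simplices and prisms. On $[-1,1]\times N$ it is to be the product of a triangulation of $N$ with the subdivision of $[-1,1]$ at $0$. For $Z=M$ or $M^c$ put
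\[
\widetilde C(Z)=C^*(Z,\partial_-Z;E)\oplus C^*(Z,\partial_+Z;E).
\]
Integration over the cells identifies its cohomology with $\widetilde H(Z)$. The cells of $(M^c,\partial_\pm M^c)$ correspond bijectively to those of $(M,\partial_\pm M)$. This gives a graded isomorphism $\Sigma:\widetilde C(M^c)\to\widetilde C(M)$, and we define
\begin{equation}\label{def-omega}
\Omega:=\Sigma_\#:\Det\widetilde H(M^c)\to\Det\widetilde H(M).
\end{equation}

Suppose that $M=M_1\cup_NM_2$ is closed, with $M_1$ on the side $x\ge0$. Exchange the two summands over $M_2$ and apply fusion. Then $\Omega$ becomes a map
\begin{equation}\label{omega-two}
\Omega:\Det\widetilde H(M_1)\otimes\Det\widetilde H(M_2)\to\Det\widetilde H(M),
\qquad \partial_-M_j=\partial M_j .
\end{equation}
By the multiplicativity of torsion [Mi, \S3] it is, up to sign, the map induced by the long exact sequences of the pairs $(M,M_2)$ and $(M,M_1)$. This is the isomorphism of [Ve2, Section 8], and \eqref{def-omega} is our convention for its sign. Theorem \ref{main} shows in particular that $\Omega$ does not depend on the cell decomposition.

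\section{Variation of the Graded Determinant}\label{variation}

We consider a family $d_s$ of differentials with a fixed chirality operator $\G$. We assume that the operators $\B_s$ have a common domain $\dom$ and depend smoothly on $s$ as maps $\dom\to L^2$. We also assume that they are bounded perturbations of self-adjoint elliptic operators, locally uniformly in $s$. A dot denotes $\partial_s$, the index $s$ is usually omitted, and all commutators are graded.

The spectrum of $\B$ lies in a strip $|\operatorname{Im}w|\le c$, and $\triangle$ generates a holomorphic semigroup of trace class operators. Near a given parameter we fix $\lambda>2c^2$ which is not the modulus of an eigenvalue of $\triangle$. Then $\Pi$ is smooth in $s$, and the spectrum of $\triangle$ on $\im Q$ lies in the open right half-plane. The operator $h=d^\#\triangle^{-1}Q$ satisfies $[d,h]=Q$. Put
\[
\theta(t)=\Str(\deg\,Qe^{-t\triangle}),\quad
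\sigma(t)=\Tr_{\textup{even}}(\B Qe^{-t\triangle}),\quad
f(t)=-\Str(\dot d\,h\,e^{-t\triangle}),
\]
where $\deg$ is the degree operator. These functions decay exponentially as $t\to\infty$. Writing $\mathbf\Gamma$ for Euler's function, we have for large $\operatorname{Re}u$
\[
z(u)=\frac1{\mathbf\Gamma(u)}\int_0^\infty t^{u-1}\theta(t)\,dt,\qquad
\eta(u)=\frac1{\mathbf\Gamma(\frac{u+1}2)}\int_0^\infty t^{\frac{u-1}2}\sigma(t)\,dt.
\]
We first recall a computation of Braverman and Kappeler.

\begin{lemma}\label{log-det}
If $z$ and $\eta$ are regular at $u=0$, then
\[
\detgr=\exp\Bigl(\frac12z'(0)-\frac{i\pi}2\bigl(z(0)+\eta(0)\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Take the Agmon angle $-\pi/2$. For an eigenvalue $w$ of $\B$ on $\im Q$, the power $w^{-u}$ equals $(w^2)^{-u/2}$ if $\operatorname{Re}w>0$, and $e^{-i\pi u}(w^2)^{-u/2}$ if $\operatorname{Re}w<0$. On $\im Q$ the map $d$ identifies $\ker d^\#$ in degree $k$ with $\ker d$ in degree $k+1$. Hence $\zeta(u,(\B^+)^2)-\zeta(u,(\B^-)^2)=-z(u)$, and
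\[
\zeta(u,\B^+)-\zeta(u,-\B^-)=-\frac{1+e^{-i\pi u}}2\,z(u/2)+\frac{1-e^{-i\pi u}}2\,\eta(u).
\]
Differentiate at $u=0$.
\end{proof}

\begin{prop}\label{var-det}
Suppose that, as $t\to0$ and locally uniformly in $s$, the trace $\Tr_{\textup{even}}(\dot\B e^{-t\triangle})$ is bounded and
\[
f(t)=\sum_{j=-j_0}^{0}f_j\,t^{j/2}+O(t^{1/2}).
\]
If $z$ and $\eta$ are regular at $u=0$ for one value of $s$, then they are so for all $s$. For fixed $\lambda$ the numbers $z(0)$ and $\eta(0)$ are locally constant in $s$, and
\[
\partial_s\log\detgr=f_0 .
\]
\end{prop}

\begin{proof}
Let $p(w)$ be $e^{-tw}$ near the spectrum of $\triangle$ on $\im Q$, and $0$ near the rest of the spectrum. The resolvent $G=(\triangle-w)^{-1}$ is the product of two resolvents of $\B$, whose domain is fixed. This gives $\dot G=-G\dot\B\B G-\B G\dot\B G$. The operator $\varepsilon=(-1)^{\deg}\deg$ preserves $\dom$ and commutes with $G$. Insert $\dot G$ into the contour integral for $p(\triangle)$ and integrate by parts in $w$. By cyclicity of the trace,
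\[
\dot\theta=\partial_s\Tr\bigl(\varepsilon\,p(\triangle)\bigr)
=\Tr\bigl(\dot\B(\B\varepsilon+\varepsilon\B)\,p'(\triangle)\bigr).
\]
The operators $\G d$ and $d\G$ map degree $k$ to the degrees $m-k-1$ and $m-k+1$. Therefore
\[
\B\varepsilon+\varepsilon\B=(-1)^{\deg}\bigl((m-1)\G d+(m+1)d\G\bigr).
\]
Only terms which preserve the degree contribute to the trace, so
\[
\dot\theta=(m+1)\Str\bigl(\dot d\,d^\#p'(\triangle)\bigr)+(m-1)\Str\bigl(\G\,\dot d\,d^\#p'(\triangle)\,\G\bigr).
\]
Conjugation by the odd involution $\G$ reverses the sign of a supertrace. Hence
\[
\dot\theta(t)=-2t\Str(\dot d\,d^\#Qe^{-t\triangle})=-2tf'(t).
\]
In the same way $\dot\sigma=(1+2t\partial_t)\,q$, where $q(t)=\Tr_{\textup{even}}(\dot\B Qe^{-t\triangle})$. Integration by parts in $t$ gives, for large $\operatorname{Re}u$,
\[
\dot z(u)=\frac{2u}{\mathbf\Gamma(u)}\int_0^\infty t^{u-1}f(t)\,dt,\qquad
\dot\eta(u)=\frac{-u}{\mathbf\Gamma(\frac{u+1}2)}\int_0^\infty t^{\frac{u-1}2}q(t)\,dt .
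\]
By assumption the right sides continue meromorphically to $\operatorname{Re}u>-1/2$, locally uniformly in $s$. Near $u=0$ they equal $2f_0u+O(u^2)$ and $O(u)$. Now integrate in $s$ and apply Lemma \ref{log-det}. The regularity statement propagates along the whole parameter interval, since a change of $\lambda$ alters $z$ and $\eta$ by entire functions.
\end{proof}

We also need to follow the finite-dimensional part. Fix $s_0$ and write $C=\im\Pi_{s_0}$. All the projections $\Pi_s$ commute with $\G$. For $s$ near $s_0$ the map $\Pi_s:C\to\im\Pi_s$ is an isomorphism, and by (D2)
\begin{equation}\label{c-const}
c_\G(s)=\Pi_s\,c_\G(s_0).
\end{equation}
Finally, differentiating $\Pi^2=\Pi$ gives $\Pi\dot\Pi\Pi=Q\dot\Pi Q=0$.

\section{Metric Anomaly and Doubling}\label{anomaly}

For the trivial line bundle with absolute boundary conditions, the Ray--Singer norm on $\Det H^*(Z;\C)$ is $\|\cdot\|_g=e^{-z'(0)/2}|\cdot|_{L^2}$. Here $z$ is formed with the absolute Laplacian and $\lambda=0$, and $|\cdot|_{L^2}$ comes from the harmonic forms. The anomaly formula of Br\"uning and Ma [BM1, Theorem 0.1] states in this case that
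\begin{equation}\label{BM}
2\log\frac{\|\cdot\|_{g_1}}{\|\cdot\|_{g_0}}=\int_{\partial Z}\bb(g_1)-\int_{\partial Z}\bb(g_0).
\end{equation}
The density $\bb(g)$, denoted $B(\nabla^{TZ})$ there, is an explicit polynomial in the curvature and the second fundamental form of the boundary. It vanishes where the boundary is totally geodesic. We let \eqref{BM} fix its sign.

\begin{prop}\label{metric}
Let $g_0$ and $g_1$ be metrics on $Z$ which agree on $TZ|_{\partial Z}$, and let $g_0$ be a product near $\partial Z$. Then for every flat bundle $E$
\[
\ran(Z,E;g_1)=\exp\Bigl(-n\int_{\partial Z}\bb(g_1)\Bigr)\,\ran(Z,E;g_0).
\]
\end{prop}

\begin{proof}
Put $g_s=(1-s)g_0+sg_1$. Let $A_s$ be the automorphism of $\Lambda T^*Z$ induced by the positive isometry $(T^*Z,g_s)\to(T^*Z,g_0)$. It carries the chirality operator of $g_s$ to that of $g_0$, and it is the identity over $\partial Z$. So $d_s=A_sdA_s^{-1}$ is a family as in Section \ref{variation}, and
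\[
\dot d=[d,S],\qquad S=-\dot AA^{-1}.
\]
The endomorphism $S$ vanishes on $\partial Z$ and hence preserves $\dom$. On $\dom$ the operator $d$ commutes with $e^{-t\triangle}$. Therefore $-\Str(dSh\,e^{-t\triangle})=\Str(Shd\,e^{-t\triangle})$, and
\[
f(t)=\Str\bigl(S(hd+dh)e^{-t\triangle}\bigr)=\Str(SQe^{-t\triangle}).
\]
The trace $\Str(Se^{-t\triangle})$ has an expansion in powers of $t^{1/2}$, uniformly in $s$, whose coefficients are integrals of local expressions over $Z$ and $\partial Z$, see [Gi, Section 1.11]. Let $\alpha(s)$ be its constant term. Moreover $\Tr_{\textup{even}}(\dot\B e^{-t\triangle})=0$, because $\dot\B$ exchanges the two summands in (II) while $\triangle$ preserves them. Proposition \ref{var-det} gives
\[
\partial_s\log\detgr=\alpha(s)-\Str(S\Pi).
\]
Applied to the trivial line bundle, whose kernel has constant dimension, the same proposition shows that $\nu(Z)$ does not depend on $s$.

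For $s$ near $s_0$ the map $\Pi_{s_0}A_{s_0}A_s^{-1}:\im\Pi_s\to\im\Pi_{s_0}$ is an isomorphism of complexes, compatible with the identifications of both cohomologies with $\widetilde H(Z)$. By \eqref{c-const}, the factor $\phi_C(c_\G)$ in \eqref{def-rho} is thus multiplied by
\[
\sdet\bigl(\Pi_{s_0}A_{s_0}A_s^{-1}\Pi_s|_{\im\Pi_{s_0}}\bigr)
\]
in passing from $s_0$ to $s$. The derivative of this number at $s_0$ is $\Str(S\Pi)$. Altogether
\begin{equation}\label{alpha}
\partial_s\log\ran=\partial_s\log\rt=\alpha(s).
\end{equation}

In a flat local frame of $E$, the operators $S$ and $\triangle$ and the boundary conditions consist of $n$ copies of those for the trivial line bundle. Exchanging $a$ and $b$ near a boundary component does not affect the local coefficients. Hence $\alpha=n\alpha_0$, where $\alpha_0$ is the real number obtained for the trivial line bundle and $\partial_+Z=\emptyset$.

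In that case $\B$ is self-adjoint, and we may take $\lambda=0$ in Lemma \ref{log-det}. Since $\G$ is an isometry, $c_\G$ has $L^2$-norm one. So $\rt$ has Ray--Singer norm one for each $g_s$. Poincar\'e duality identifies the determinant lines of relative and absolute cohomology, independently of the metric and isometrically for the Ray--Singer norms. By \eqref{BM} the norm on $\Det\widetilde H(Z)$ is therefore multiplied by $\exp\int_{\partial Z}\bb(g_1)$ in passing from $g_0$ to $g_1$. With \eqref{alpha} this gives $\int_0^1\alpha_0\,ds=-\int_{\partial Z}\bb(g_1)$.
\end{proof}

Now let $g$ be a product near $\partial Z$. Let $DZ=Z\cup_{\partial Z}\overline Z$ be the oriented Riemannian double, which is a disjoint union if $Z$ is closed. Glue the two copies of $E$ by $+1$ along $\partial_-Z$ and by $-1$ along $\partial_+Z$, and call the resulting flat bundle $DE$. For a pair of forms or of cochains define
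\begin{equation}\label{delta}
\delta_Z(a,b)=\begin{cases}b+a&\text{on }Z,\\ b-a&\text{on }\overline Z.\end{cases}
\end{equation}
On cochains this is an isomorphism of complexes $\widetilde C(Z)\to C^*(DZ;DE)$.

\begin{lemma}\label{double}
If $g$ is a product near $\partial Z$, then
\[
(\delta_Z)_\#\,\rt(Z,E)=\rbk(DZ,DE),\qquad
\nu(Z)=(-1)^{\frac{m+1}2\chi(Z,\partial_-Z)} .
\]
\end{lemma}

\begin{proof}
The reflection preserves the tangential part of a form and reverses its normal part. So the two traces in \eqref{delta} match exactly when $(a,b)$ satisfies the boundary conditions in (II). Hence $\delta_Z$ is an isomorphism of $L^2$-spaces which maps $\dom$ onto $H^1$. It commutes with $d$ and with integration over cells. It also commutes with $\G$, since the chirality operator of $\overline Z$ is $-\G$. This proves the first formula.

On the closed odd-dimensional manifold $DZ$ the heat traces have no constant term. Let $\beta_k$ be the dimension of $\widetilde H^k(Z)$ for the trivial line bundle, so that $\beta_k=\beta_{m-k}$. Then
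\[
z_{\textup{triv}}(0)=-\sum_k(-1)^kk\beta_k=\sum_{k\ \textup{even}}(m-2k)\beta_k\equiv m\,\beta(Z)\mod 4.
\]
Insert this into \eqref{def-ran} and use $\beta(Z)\equiv\chi(Z,\partial_-Z)$ mod $2$.
\end{proof}

\section{Determinant Lines and Mapping Cones}\label{cones}

The cone of a chain map $I:(C,d)\to(V,\partial)$ is the complex $C\oplus V[-1]$, where $V[-1]^k=V^{k-1}$, with the differential
\[
D(\omega,w)=(d\omega,\,I\omega-\partial w).
\]
It is acyclic if $I$ is a quasi-isomorphism. A contraction is an operator $\kappa$ of degree $-1$ with $[D,\kappa]=1$. In the next lemma the cohomology is allowed to jump.

\begin{lemma}\label{cone}
Let $I_s:(C,d_s)\to(V,\partial_s)$ be a smooth family of quasi-isomorphisms between complexes on fixed finite-dimensional graded spaces. Fix non-zero elements $c\in\Det C$ and $v\in\Det V$, and define $\tau_0(s)$ by $(I_s)_*\phi_C(c)=\tau_0(s)\,\phi_V(v)$. Then $\tau_0$ is smooth, and for any contraction $\kappa$ of the cone
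\[
\partial_s\log\tau_0=\Str(\kappa\dot D).
\]
\end{lemma}

\begin{proof}
Denote the cone by $\K_0$. Let $T=V[-1]\oplus V$ carry the differential $(w,y)\mapsto(y-\partial w,\partial y)$. The unipotent map $(w,y)\mapsto(w,y-\partial w)$ transforms this differential into $(w,y)\mapsto(y,0)$. So $T$ is acyclic, and there is an element $t_0\in\Det T$ with $\phi_T(t_0)=1$ for all $s$. We have a short exact sequence of complexes
\[
0\to\K_0\to C\oplus T\to V\to0,\qquad
(\omega,w)\mapsto(\omega,w,I\omega),\quad(\omega,w,y)\mapsto I\omega-y .
\]
It splits as a sequence of complexes, because $\K_0$ is acyclic. The resulting isomorphism $\K_0\oplus V\to C\oplus T$ differs by a product of two unipotent maps from the fixed graded isomorphism $j:((\omega,w),y)\mapsto(\omega,w,-y)$. Define $k\in\Det\K_0$ by $\Det j\,(\mu(k\otimes v))=\mu(c\otimes t_0)$. This element does not depend on $s$. Applying (D1) to both sides gives $\tau_0(s)=\phi_{\K_0}(k)$.

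Since the cone is acyclic, the ranks of $D_s$ are constant. Hence near $s_0$ we can write $D_s=g_s^{-1}D_{s_0}g_s$ with smooth graded automorphisms $g_s$ and $g_{s_0}=1$. Then $\tau_0(s)=\sdet(g_s)\,\tau_0(s_0)$. At $s_0$ we have $\dot D=[D,\dot g]$, and $\Str(\kappa[D,\dot g])=\Str\dot g$.
\end{proof}

\section{Cut-and-Paste Formula for the Braverman--Kappeler Torsion}\label{rotation}

Let $X$ be a closed oriented Riemannian manifold of odd dimension, with a flat bundle $E$. Let $U'$ and $U''$ be disjoint open subsets, each identified with $U=(-2,2)\times N$ for a closed manifold $N$. We assume that both induce the same orientation and the same metric on $U$; this metric need not be a product. We also assume that $E$ is identified over both sets with the pullback of one flat bundle on $N$. Choose a smooth cell decomposition of $X$ which induces the same product decomposition on both copies of $[0,1]\times N$.

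Cut $X$ along both copies of $\{0\}\times N$ and reglue crosswise as follows.
\begin{itemize}
\item Join the left half $x\le0$ of $U''$ to the right half $x\ge0$ of $U'$, using the identity on the bundle.
\item Join the left half of $U'$ to the right half of $U''$, using $-1$ on the bundle.
\end{itemize}
This produces a closed oriented Riemannian manifold $Y$ with a flat bundle $E_Y$. We count the cells of the two cuts, and the fibres over them, as belonging to the left halves. Then $X$ and $Y$ have the same cells, and we obtain a graded isomorphism $\Theta:C^*(X;E)\to C^*(Y;E_Y)$.

\begin{thm}\label{cut-paste}\textup{[Cut-and-paste formula]}
For every flat bundle $E$,
\[
\Theta_\#\,\rbk(X,E)=\rbk(Y,E_Y).
\]
\end{thm}

We prepare the proof by connecting the two de Rham complexes. Let $\E$ be the space of smooth $E$-valued forms on $X$, let $(V,\partial)=C^*(X;E)$, and let $I:\E\to V$ be integration over the cells. Forms and cochains on the two collars are regarded as forms and cochains on a single collar with values in $E\otimes\C^2$.

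Let $F(x)$ be a smooth function which equals $-1$ for $x\le1/3$ and $0$ for $x\ge2/3$. Let $F$ also act on the cochains of $[0,1]\times N$, by $-1$ on the cells of $\{0\}\times N$ and by $0$ on all other cells. Put
\[
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad R=R_s=e^{sFJ},\qquad 0\le s\le\pi/2 .
\]
Over the two copies of $[0,1]\times N$ define
\[
d_s=R^{-1}\nabla R=\nabla+s\,dF\wedge J,\qquad
\partial_s=R^{-1}\partial R,\qquad I_s=R^{-1}IR .
\]
Over the complement $X_0$ of the two copies of $(0,1)\times N$ keep $\nabla$, $\partial$ and $I$. The definitions agree where both apply, because $F$ is constant near $x=0$ and near $x=1$. Hence $d_s$ and $\partial_s$ are differentials and $I_s$ is a chain map.

Consider restriction to $X_0$. On its image $I_s$ is the de Rham map of $X_0$. On its kernel $I_s$ is conjugate to the de Rham map of $[0,1]\times N$ relative to the boundary. By the five lemma $I_s$ is a quasi-isomorphism.

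The difference $\B_s-\B_0$ is bounded on every Sobolev space. So Section \ref{variation} applies, and the domain of $\B_s^k$ is $H^k$. In particular $e^{-t\triangle_s}$ is smoothing for $t>0$, and it is a strongly continuous semigroup on every $H^k$, bounded uniformly for $t\le1$ and all $s$.

For $s=\pi/2$ we have $R(\omega',\omega'')=(\omega'',-\omega')$ near $x=0$. Multiply a form by $R$ on the right halves of the collars and leave it unchanged elsewhere. This identifies $(\E,d_{\pi/2},\G)$ with the de Rham complex of $(Y,E_Y)$ and its chirality operator. At the same time $\Theta$ identifies $(V,\partial_{\pi/2})$ with $C^*(Y;E_Y)$, and $I_{\pi/2}$ becomes the de Rham map of $Y$.

Call an operator on $\E$ of \emph{collar type} if it has the form $R^{-1}(T_0\otimes J)R$. Here $T_0$ is a continuous operator, independent of $s$, from smooth forms on $[0,1]\times N$ to smooth forms supported in $[0,1]\times N$. It is understood that we first restrict to the collars and finally extend by zero.

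\begin{lemma}\label{collar}
If $T$ is of collar type, then $\Tr(Te^{-t\triangle_s})=O(t^\infty)$ as $t\to0$, uniformly in $s$. The same holds for the supertrace and for the trace over the even forms.
\end{lemma}

\begin{proof}
Choose $\psi,\chi\in C_0^\infty(-2,2)$ with $\psi=1$ near $[0,1]$ and $\chi=1$ near the support of $\psi$. Let $k_t=\chi e^{-t\triangle_0}\psi$, with both cutoff functions placed in $U'$, and view it as an operator on $U$. Since $R$ commutes with $\G$, we have $\triangle_s=R^{-1}(\triangle_0\otimes1)R$ on the collars. Thus $P_t=R^{-1}(k_t\otimes1)R$ satisfies $P_0=\psi$ and
\[
(\partial_t+\triangle_s)P_t=R^{-1}\bigl([\triangle_0,\chi]e^{-t\triangle_0}\psi\otimes1\bigr)R .
\]
The kernel of the right side is $O(t^\infty)$ with all derivatives, by the off-diagonal decay of the heat kernel of the differential operator $\triangle_0$. By Duhamel's formula the same is true of $e^{-t\triangle_s}\psi-P_t$, where $\psi$ now acts on both collars. Since $T=\psi T$, we get
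\[
\Tr(Te^{-t\triangle_s})=\Tr(Te^{-t\triangle_s}\psi)=\Tr(T_0k_t)\cdot\operatorname{tr}J+O(t^\infty),
\]
and $\operatorname{tr}J=0$. Grading operators can be absorbed in $T_0$.
\end{proof}

The operators $\dot\B$ and $\dot d\,d^\#$ are of collar type. Hence $\Tr_{\textup{even}}(\dot\B e^{-t\triangle})$ and $f'(t)=\Str(\dot d\,d^\#Qe^{-t\triangle})$ are bounded as $t\to0$, and Proposition \ref{var-det} applies. So \eqref{def-rho} defines an element $\rho(s)\in\Det H(\E,d_s)$ for every $s$, and
\begin{equation}\label{high}
\partial_s\log\detgr=\lim_{t\to0}f(t)=\lim_{t\to0}\Str(h\,\dot d\,e^{-t\triangle}).
\end{equation}

Let $\K=\E\oplus V[-1]$ be the cone of $I_s$, with differential $D=D_s$. For a continuous operator $A$ of degree zero on $\K$ put
\[
\Str_t(A)=\Str\bigl(A\circ(e^{-t\triangle}\oplus1)\bigr).
\]

\begin{lemma}\label{traces}
\textup{(a)} If $A$ is continuous of degree $-1$, then $\Str_t[D,A]\to0$ as $t\to0$.

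\textup{(b)} There is a continuous operator $S$ of degree zero with $\dot D=[D,S]$ and $\Str_t(S)\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
(a) Write $A=(A_{ij})$ in block form. The diagonal blocks of $[D,A]$ are $[d,A_{11}]+A_{12}I$ and $IA_{12}-[\partial,A_{22}]$. The commutators do not contribute, since $d$ commutes with $e^{-t\triangle}$. As $A_{12}$ and $I$ are odd, there remains
\[
\Str_t[D,A]=\Str_{V[-1]}\bigl(I(1-e^{-t\triangle})A_{12}\bigr).
\]
The image of $A_{12}$ is a finite-dimensional space of smooth forms. On it $e^{-t\triangle}\to1$ in the $C^\infty$-topology, which proves (a).

(b) Let $(\K_{\textup{loc}},D_{\textup{loc}})$ be the cone of the ordinary de Rham map of one copy of $[0,1]\times N$. Let $\K_c$ be the subcomplex formed by the forms which extend smoothly by zero and by the cochains which vanish on $\{0,1\}\times N$.

The complex $\K_c$ has a continuous contraction $\kappa_c$. Indeed, its de Rham map is the composition of integration over $[0,1]$ with the de Rham map of $N$. The first map is a homotopy equivalence by the Poincar\'e lemma for compact supports, and the second by Hodge theory on $N$. In both cases the homotopy inverses and homotopies are continuous, so the cone is continuously contractible.

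The operator $T=[D_{\textup{loc}},F]$ anticommutes with $D_{\textup{loc}}$. It maps $\K_{\textup{loc}}$ into $\K_c$, because $F$ is constant near both ends. Hence $[D_{\textup{loc}},\kappa_cT]=T$. Over the collars $D=R^{-1}(D_{\textup{loc}}\otimes1)R$, and over $X_0$ it does not depend on $s$. Therefore
\[
\dot D=R^{-1}(T\otimes J)R=[D,S],\qquad S:=R^{-1}(\kappa_cT\otimes J)R .
\]
Here we again restrict to the collars first and extend by zero at the end; both operations are chain maps. The block $S_{11}$ is of collar type, and $\Str S_{22}$ is a multiple of $\operatorname{tr}J=0$. Lemma \ref{collar} now gives $\Str_t(S)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut-paste}]
Fix a non-zero $v\in\Det V$ and define $\tau(s)$ by
\[
(I_s)_*\,\rho(s)=\tau(s)\,\phi_{(V,\partial_s)}(v).
\]
By the description of the endpoint $s=\pi/2$, the theorem says that $\tau(0)=\tau(\pi/2)$. We show that $\dot\tau(s_0)=0$ for every $s_0$.

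Put $C=\im\Pi_{s_0}$ and transport the differential of $\im\Pi_s$ to $C$ by means of $\Pi_s$. By \eqref{c-const} we have $\tau=\detgr\cdot\,\tau_0$, where $\tau_0$ is the function of Lemma \ref{cone} for the quasi-isomorphisms $I_s\Pi_s:C\to V$ and $c=c_\G(s_0)$. Their cones live on $\K_0=C\oplus V[-1]$, and the cone differential $D^0_s$ is determined by
\begin{equation}\label{transport}
D_s\,(\Pi_s\oplus1)=(\Pi_s\oplus1)\,D_s^0\quad\text{on }\K_0 .
\end{equation}
From now on everything is evaluated at $s_0$. Put
\[
W=[\dot\Pi,\Pi]\oplus0,\qquad D'=\dot D+[D,W].
\]
On $\K_0$ we have $W=\dot\Pi\oplus0$. So differentiating \eqref{transport} shows that $D'$ preserves $\K_0$ and equals $\dot D^0$ there. Since $Q[\dot\Pi,\Pi]Q=0$, the operator induced by $D'$ on $\K/\K_0=Q\E$ is $Q\dot dQ$.

The map $\omega\mapsto(\omega,Ih\omega)$ embeds $Q\E$ into $\K$ as a subcomplex complementary to $\K_0$, because $dh+hd=1$ on $Q\E$. Let $\kappa$ be the continuous contraction of $\K$ which equals $h$ on this complement and some contraction $\kappa_0$ on $\K_0$. The operators $\kappa$, $D'$ and $e^{-t\triangle}\oplus1$ all preserve $\K_0$. So $\Str_t(\kappa D')$ is the sum of a supertrace on $\K_0$ and one on the quotient. By Lemma \ref{cone} and \eqref{high},
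\begin{equation}\label{global}
\lim_{t\to0}\Str_t(\kappa D')
=\Str(\kappa_0\dot D^0)+\lim_{t\to0}\Str(h\,\dot d\,e^{-t\triangle})
=\partial_s\log\tau .
\end{equation}
On the other hand $D'=[D,S+W]$, with $S$ from Lemma \ref{traces}(b). Hence
\[
\kappa D'=S+W-[D,\kappa(S+W)].
\]
We have $\Str_t(W)=0$, since $\Pi$ commutes with $e^{-t\triangle}$. The other two terms have $\Str_t\to0$ by Lemma \ref{traces}. So the limit in \eqref{global} is zero.
\end{proof}

If the cuts separate, the twist by $-1$ can be removed.

\begin{cor}\label{four}
Let $M_1\cup_NM_2$ and $M_3\cup_NM_4$ be closed oriented Riemannian manifolds of odd dimension with flat bundles of rank $n$. Suppose that these data are identified in a neighbourhood of $N$, with $M_1$ and $M_3$ on the same side. Let $\Theta_\#$ be induced by the identification of cells and by fusion. Then
\begin{multline*}
\Theta_\#\bigl(\rbk(M_1\cup M_2)\otimes\rbk(M_3\cup M_4)\bigr)\\
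=(-1)^{n\chi(N)/2}\,\rbk(M_1\cup M_4)\otimes\rbk(M_3\cup M_2).
\end{multline*}
\end{cor}

\begin{proof}
Apply Theorem \ref{cut-paste} to the disjoint union of the two manifolds, with $M_1$ and $M_3$ on the left. Multiplication by $-1$ over $M_4$ identifies $E_Y$ with the bundle glued by the identity along both cuts. On the determinant line of the cochains it acts by $(-1)^{n\chi(M_4,N)}$. Since $M_4$ has odd dimension, $\chi(M_4,N)=-\chi(N)/2$.
\end{proof}

\begin{remark}
In [BK3] the element $\rbk$ is normalized by the factor $\exp(\frac{i\pi}2n\,\eta_{\textup{triv}}(0))$, where $\eta_{\textup{triv}}$ is the eta-function for the trivial line bundle. By Proposition \ref{var-det}, $\eta_{\textup{triv}}(0)$ changes only by integers during the rotation. So Corollary \ref{four} holds for the normalized torsion up to a power of $i^n$.
\end{remark}

\section{Gluing Formula for Refined Analytic Torsion}\label{gluing}

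We return to the cut manifold $M^c$ of Section \ref{setup} and combine the preceding results.

\begin{thm}\label{main}\textup{[Gluing formula for refined analytic torsion]}
Let $(M,g)$ be a compact oriented Riemannian manifold of odd dimension, with possibly empty boundary $\partial_-M\sqcup\partial_+M$. Let $N$ be a closed two-sided hypersurface in its interior, and let $E$ be any flat complex vector bundle of rank $n$. Then, with $\Omega$ as in \eqref{def-omega},
\[
\Omega\bigl(\ran(M^c,E)\bigr)=K\cdot\ran(M,E),\qquad
K=2^{n\chi(N)}\exp\Bigl(-n\int_{N_-\sqcup N_+}\bb(g)\Bigr).
\]
In particular $K$ is positive and depends on $E$ only through its rank. If $N$ is totally geodesic, then $K=2^{n\chi(N)}$.
\end{thm}

\begin{proof}
Using normal geodesic coordinates, choose a metric $g_0$ which is a product on $U$ and near $\partial M$, and which agrees with $g$ on $TM|_{N\cup\partial M}$. Apply Proposition \ref{metric} to $M$ and to $M^c$. The integrals over $\partial M$ are the same in both cases, and those over $N_\pm$ give the exponential factor in $K$. So we may assume $g=g_0$.

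The pairs $(M^c,\partial_-M^c)$ and $(M,\partial_-M)$ have the same cells, hence the same Euler characteristic. By Lemma \ref{double} we get $\nu(M^c)=\nu(M)$. It remains to prove
\begin{equation}\label{goal}
\Omega\bigl(\rt(M^c,E)\bigr)=2^{n\chi(N)}\,\rt(M,E).
\end{equation}

We apply Theorem \ref{cut-paste} to $X=DM$ with the bundle $DE$. Let $U'$ be the collar $U\subset M$. Let $U''$ be its mirror image in $\overline M$, identified with $U$ through $x\mapsto-x$. This identification preserves the orientation, the metric, the flat bundle and the cells.

The right half of $U''$ is the mirror image of the left half of $U'$, and vice versa. So crosswise regluing joins $M^c$ to its mirror image along $N_-$ by $+1$, and along $N_+$ by $-1$. This means that $Y$ is the double $DM^c$, with the doubled bundle of Section \ref{anomaly}. By Lemma \ref{double} and Theorem \ref{cut-paste},
\[
\Omega\bigl(\rt(M^c,E)\bigr)=L_\#\,\rt(M,E)=\sdet L\cdot\rt(M,E),\qquad
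L=\Sigma\circ\delta_{M^c}^{-1}\circ\Theta\circ\delta_M .
\]

The automorphism $L$ of $\widetilde C(M)$ acts cell by cell, and it is the identity on cells outside $N$. Consider a cell of $N$ on which a cochain has the value $(a,b)$. Then $\delta_M(a,b)$ has the value $b+a$ on the corresponding cell in $U'$ and the value $b-a$ on the one in $U''$. The map $\Theta$ assigns these cells to the left halves, that is, to $N_+\subset M^c$ and to $N_-\subset\overline{M^c}$.

A cochain $(a^c,b^c)\in\widetilde C(M^c)$ has $b^c=0$ on $N_+$ and $a^c=0$ on $N_-$. By \eqref{delta} we therefore obtain $a^c=b+a$ on $N_+$ and $b^c=b-a$ on $N_-$. So on each cell of $N$
\[
L=\begin{pmatrix}1&1\\-1&1\end{pmatrix}\otimes1_E,
\]
with determinant $2^n$. The alternating product over the cells is $\sdet L=2^{n\chi(N)}$. This proves \eqref{goal}.
\end{proof}

\begin{cor}\label{two-pieces}
Let $M=M_1\cup_NM_2$ be a closed oriented Riemannian manifold of odd dimension, with an arbitrary metric. Let $E$ be the flat bundle of an arbitrary representation $\pi_1(M)\to GL(n,\C)$. Then, with $\Omega$ as in \eqref{omega-two},
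\[
\Omega\bigl(\ran(M_1,E)\otimes\ran(M_2,E)\bigr)
=2^{n\chi(N)}\exp\Bigl(-n\int_{\partial M_1}\bb-n\int_{\partial M_2}\bb\Bigr)\,\ran(M,E).
\]
\end{cor}

\begin{proof}
Here $M^c=M_1\sqcup M_2$, and $\ran$ is multiplicative under disjoint unions. The exchange of the two summands over $M_2$ commutes with $d$ and $\G$, so it preserves $\ran$. Now apply Theorem \ref{main}.
\end{proof}

\begin{remark}
The sign and the constant can be checked on a circle, cut at one point, with a flat line bundle of holonomy $\xi\ne1$. A computation with the Hurwitz zeta-function gives $\rbk=1-\xi^{\pm1}$ for the two orientations. Hence $\rt(M,E)=(1-\xi)(1-\xi^{-1})$. The double of $M^c$ is a circle with holonomy $-1$, so $\rt(M^c,E)=2$. Both cochain complexes are acyclic, and $\Omega$ is multiplication by $(1-\xi)(1-\xi^{-1})$. This agrees with \eqref{goal}.
\end{remark}

\section{References}

\begingroup
\setlength{\parindent}{0pt}
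\setlength{\parskip}{2mm}

[BK1] M. Braverman, T. Kappeler, \emph{Refined analytic torsion}, J. Diff. Geom. 78, 193--267 (2008)

[BK2] M. Braverman, T. Kappeler, \emph{Refined analytic torsion as an element of the determinant line}, Geom. Topol. 11, 139--213 (2007)

[BK3] M. Braverman, T. Kappeler, \emph{Comparison of the refined analytic and the Burghelea--Haller torsions}, arXiv:math/0606398 (2006)

[BL] J. Br\"uning, M. Lesch, \emph{On the eta-invariant of certain nonlocal boundary value problems}, Duke Math. J. 96, 425--468 (1999)

[BM1] J. Br\"uning, X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary}, Geom. Funct. Anal. 16, 767--837 (2006)

[BM2] J. Br\"uning, X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. 273, 1085--1117 (2013)

[BrV] M. Braverman, B. Vertman, \emph{Refined analytic torsion as analytic function on the representation variety and applications}, arXiv:1307.4912 (2013)

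[Bu] U. Bunke, \emph{On the gluing problem for the $\eta$-invariant}, J. Diff. Geom. 41, 397--448 (1995)

[Ch] J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109, 259--322 (1979)

[CM] S. E. Cappell, E. Y. Miller, \emph{Complex valued analytic torsion for flat bundles and for holomorphic bundles with $(1,1)$ connections}, arXiv:0810.4833 (2008)

[Gi] P. B. Gilkey, \emph{Invariance theory, the heat equation and the Atiyah--Singer index theorem}, second edition, CRC Press (1995)

[HL] R.-T. Huang, Y. Lee, \emph{The gluing formula of the refined analytic torsion for an acyclic Hermitian connection}, arXiv:1103.3571 (2011)

[Hu] R.-T. Huang, \emph{Cappell--Miller analytic torsion for manifolds with boundary}, arXiv:0912.4314 (2009)

[Le] M. Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, Anal. PDE 6, 221--256 (2013)

[Mi] J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72, 358--426 (1966)

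[Su] G. Su, \emph{A Cheeger--M\"uller theorem for symmetric bilinear torsions on manifolds with boundary}, arXiv:1312.1264 (2013)

[SZ] G. Su, W. Zhang, \emph{A Cheeger--M\"uller theorem for symmetric bilinear torsions}, Chin. Ann. Math. Ser. B 29, 385--424 (2008)

[V] S. Vishik, \emph{Generalized Ray--Singer conjecture I. A manifold with a smooth boundary}, Comm. Math. Phys. 167, 1--102 (1995)

[Ve1] B. Vertman, \emph{Refined analytic torsion on manifolds with boundary}, Geom. Topol. 13, 1989--2027 (2009), arXiv:0808.0416

[Ve2] B. Vertman, \emph{Gluing formula for refined analytic torsion}, arXiv:0808.0451 (2008)

\endgroup

\end{document}
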